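\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}
\newenvironment{Example}{\begin{example}\rm}{\end{example}}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{(\Sigma)}
\numberwithin{equation}{section}

\title{Extremal embeddings for suprema,\\ last passage times and drawdowns}
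\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the optimal Skorokhod embedding problem for an arbitrary Borel right
process, finitely many prescribed marginals and every real-valued statistic of
the path that is updated in an order preserving way. Running suprema, drawdowns,
additive functionals and the time since a last passage are of this kind. For each
statistic there are two embeddings of barrier type which are extremal
simultaneously for all marginals and all running costs that increase with the
statistic. In particular, the embeddings of Az\'ema--Yor and Perkins, which make
the supremum stochastically largest and smallest, have counterparts for every
such Markov process, in any dimension and with arbitrary jumps. For processes of
class $\cs$ this gives continuous local martingales with stochastically largest
and smallest maximum drawdown among those with prescribed joint laws of value and
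running maximum. For one maturity we compute the two extremal laws. We also
characterize the joint law of the final value, maximum and minimum of a
continuous local martingale.\\[2mm]
{\bf Keywords:} Skorokhod embedding, right processes, processes of class $\cs$,
last passage times, maximum drawdowns, model-free price bounds.
\end{abstract}

\noindent
{\bf Notation:}
$(Z_t)$ is a Borel right process on a Lusin space $E$, that is, a normal,
right-continuous strong Markov process with Borel transition function. It is
realized on a path space with shifts $\theta_t$, lifetime $\zeta$ and laws $\p_z$.
Under $\p$ its initial law is $\alpha$. Functions vanish at the cemetery,
and $Z_\infty$ is the cemetery. The resolvent is $(U^q)_{q>0}$, and $U=U^0$.
A stopping time may refer to any right-continuous filtration, on any extension of
the space, in which $Z$ is Markov with the same transition function. So
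randomization is allowed. We write $\overline{X}_t$ and $\underline{X}_t$ for running
suprema and infima. The words increasing and decreasing are used in the weak sense.

\section{Introduction}

Cheridito, Nikeghbali and Platen \cite{CNP} showed that running maxima, last
passage times and maximum drawdowns of a local martingale can be studied without
specifying its dynamics. They work with processes of class $\cs$. These are sums
$X=N+A$ of a local martingale and a continuous finite variation process that moves
only on the zeros of $X$. If the horizon is a suitable hitting time, the laws of the
maximum and of the maximum drawdown turn out to be the same in all continuous models.

At a fixed maturity these laws do depend on the model. One then wants to know how
far they can vary once some marginal laws are fixed, for instance by option prices.
After a time change this is an optimal Skorokhod embedding problem. For the maximum
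it was solved by Az\'ema and Yor \cite{AY} and Perkins \cite{Per}. The maximum
drawdown is the supremum of a function of the two-dimensional Markov process
$(A,X)$, and their constructions do not apply to it. We treat the problem for all
Markov processes and all functionals of the following kind.

\begin{definition} \label{defstat}
Let $J$ be a compact subinterval of $[-\infty,\infty]$. A monotone statistic of $Z$
is a family $(Y^y_t)_{t<\zeta}$, $y\in J$, of $J$-valued processes such that\\[2mm]
\hspace*{5mm} {\rm (1)} $Y^y_t$ is $\sigma(Z_s: s\le t)$-measurable and
right-continuous in $t$,\\[1mm]
\hspace*{5mm} {\rm (2)} $Y^y_t$ is continuous and increasing in $y$,\\[1mm]
\hspace*{5mm} {\rm (3)} $Y^y_{t+s}(\omega)=Y^{y'}_s(\theta_t\omega)$ for
$y'=Y^y_t(\omega)$ and $s,t\ge0$ with $s+t<\zeta(\omega)$.\\[2mm]
We fix $y_0\in J$ and write $Y=Y^{y_0}$.
\end{definition}

The main examples are running suprema $y\vee\sup_{s\le t}f(Z_s)$ for continuous
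$f$, and $y+A_t$ for a continuous additive functional $A$. Another one is the drawdown
$(y+V_0)\vee\overline{V}_t-V_t$ of $V_t=f(Z_t)-ct$. If $Z$ is continuous, the time
elapsed since its last visit to a closed set is a monotone statistic too.

Consider stopping times $T_1\le\dots\le T_n$ for which $Z_{T_j}$ has a given law
$\mu_j$. We impose a minimality condition, which is void for transient processes and
means uniform integrability for linear Brownian motion. Our main result,
Theorem \ref{thmmain}, states that among these tuples there are two, $(R_j)$ and
$(S_j)$, such that
\be \label{main}
\E\int_0^{R_j} g(Z_t,Y_t)\,dt \;\le\; \E\int_0^{T_j} g(Z_t,Y_t)\,dt
\;\le\; \E\int_0^{S_j} g(Z_t,Y_t)\,dt
\ee
for every competitor $(T_j)$, every $j$ and every Borel function $g\ge0$ that is
increasing in $y$. By Theorem \ref{thmbarrier}, $R_j$ is the time at which $Y_t$
reaches a barrier $b_j(Z_t)$, up to possible randomization on the barrier itself,
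and $S_j$ is the analogous time for a reversed barrier. We need no Feller property,
no duality, no continuity of paths and no regularity of the $\mu_j$.

For linear Brownian motion and one-dimensional diffusions, particular statistics
have been treated one at a time. For the time itself see Root \cite{Root} and
Rost \cite{Rost76}, for suprema see \cite{AY,Per,Jac,HP,CH}, and for local time see
Vallois \cite{Val}. Ob{\l}\'oj \cite{Obl} gives a survey. For the Brownian maximum and
$n=1$, inequalities of the form \eqref{main} are due to Hobson and Klimmek \cite{HK}.
Several marginals are considered in \cite{BHR,HOST,COT}. The closest earlier work is
that of Beiglb\"ock, Cox and Huesmann. In \cite{BCH} they derive the classical
embeddings from a monotonicity principle, which they extend to continuous Feller
processes, and in \cite{BCH2} they obtain the multi-marginal versions for Brownian
motion. For general Markov processes the extremal embeddings known to us concern the
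time itself; see Rost \cite{Rost76} and Gassiat et al. \cite{GOZ}.

Our proof does not start from a cost functional. The marginals determine the expected
occupation measure of $Z$, and we show that the compatible occupation measures of
$(Z,Y)$ have a least and a greatest element in a conditional stochastic order.
Describing stopping rules by occupation measures is an old idea; see Rost
\cite{Rost71}, Dinges \cite{Din} and Lov\'asz and Winkler \cite{LW}. The passage from
optimality to barriers adapts the path swapping argument of \cite{BCH}.

Section \ref{secPrel} collects facts about occupation measures. In Section
\ref{secExt} we construct the extremal embeddings, identify their barriers and deduce
bounds for the law of $Y_{T_j}$. Section \ref{secDD} is devoted to maximum drawdowns.
There the data are joint laws of the value and the running maximum. We do not solve
the maximum drawdown problem in which only the law of the value is given. Section
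\ref{secAppl} contains applications to model-free pricing and to the joint law of
the extrema of a martingale.

\section{Preliminaries}
\label{secPrel}

The occupation measure of a stopping time $T$ is
$\eta(B)=\E\int_0^T 1_B(Z_t)\,dt$, and its terminal law is $\nu(B)=\p[Z_T\in B]$.
We use the same words if the initial law is replaced by a finite measure.
From potential theory we need Rost's theorem \cite{Rost71}, in the form proved for
right processes by Fitzsimmons \cite{Fit}; see also Getoor \cite{Get}.

\begin{theorem} \label{thmRost}
{\rm (Rost, Fitzsimmons)}
Let $\beta$ be a measure such that $\beta U$ is $\sigma$-finite, and let
$\xi\le\beta U$ be an excessive measure. Then there is a unique measure $\nu$ with
$\xi=\nu U$. It is the terminal law of a randomized stopping time for the process
started from $\beta$.
\end{theorem}

A recurrent process can wander for as long as we like before it embeds a given law.
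To exclude this, fix a Borel function $w:E\to(0,1]$ and put $C_t=\int_0^t w(Z_s)\,ds$.

\begin{definition}
An embedding of a probability measure $\mu$ is a stopping time $T$ with terminal law
$\mu$. It is efficient if $\E[C_T]$ is finite and minimal among all embeddings of
$\mu$. Given $\mu_1,\dots,\mu_n$, we denote by ${\cal T}$ the set of tuples
$T_1\le\dots\le T_n$ in which each $T_j$ is an efficient embedding of $\mu_j$.
\end{definition}

\begin{Remark} \label{remeff}
(a) If $\alpha U$ is $\sigma$-finite, choose $w$ with $\alpha Uw<\infty$. Then
$\E[C_T]=\alpha Uw-\mu Uw$, so all embeddings are efficient.

(b) If $w=1$ and $Z$ has no non-zero finite invariant measure, all integrable
embeddings are efficient by Lemma \ref{lemmaeff}(1) below. This covers all
non-constant L\'evy processes.

(c) Let $Z$ be a linear Brownian motion, $w(x)=1/(1+x^2)$, and let $\alpha$ precede
$\mu$ in convex order. By Tanaka's formula and Fatou's lemma, the expected local time
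of an embedding at $x$ is at least $\E|Z_T-x|-\E|Z_0-x|$. Equality holds exactly if
$(Z_{t\wedge T})$ is uniformly integrable. So these are the efficient embeddings.
\end{Remark}

By Definition \ref{defstat}, $Y^y_0=\iota(Z_0,y)$ for a Borel function $\iota$, and
$Y_t=\iota(Z_t,Y_t)$. The pair $\hat Z=(Z,Y)$ is right-continuous, and by (3) it is
strong Markov. So it is a Borel right process on $\hat E=\{(z,y):\iota(z,y)=y\}$.
We denote its initial law by $\hat\alpha$. Its resolvent extends to $E\times J$ by
$$
\hat U^q g(z,y)=\E_z\int_0^\zeta e^{-qt}g(Z_t,Y^y_t)\,dt .
$$
Time change by the inverse of $C$ preserves Borel right processes (see Sharpe
\cite{Sha}) and monotone statistics. It turns $T$ into $C_T$, and the function $g$ in
\eqref{main} into $g/w$. {\em In the proofs of Sections \ref{secPrel} and
\ref{secExt} we therefore assume $w=1$.}

The next lemma will be applied to both $Z$ and $\hat Z$. We call a finite measure
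$\pi$ invariant if $q\pi U^q=\pi$ for all $q>0$.

\begin{lemma} \label{lemmaocc}
Let $\alpha$ and $\eta$ be finite measures and put $s^q=(\alpha+q\eta)U^q-\eta$.
\begin{itemize}
\item[{\rm (1)}] If $\eta$ is the occupation measure of a stopping time with terminal
law $\nu$, then
\be \label{balance}
(\alpha+q\eta)U^q-\eta=\nu U^q \quad\mbox{for all } q>0.
\ee
In particular, $\alpha$ and $\eta$ determine $\nu$.
\item[{\rm (2)}] If $s^p\ge0$, then $s^q\ge0$ for $0<q<p$.
\item[{\rm (3)}] If $s^q\ge0$ for all $q>0$, there is a stopping time with occupation
measure $\eta'\le\eta$ such that $\eta-\eta'$ is invariant.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For bounded Borel $g$, the process $U^qg(Z_t)+\int_0^t(g-qU^qg)(Z_s)\,ds$ is a
right-continuous martingale. Since $\E[T\wedge\zeta]<\infty$, optional stopping gives
\eqref{balance}. For bounded continuous $g$ one has $q\nu U^qg\to\nu(g)$ as
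$q\to\infty$, so $\nu$ is determined.

(2) The resolvent equation yields
\be \label{slack}
s^q-s^p=(p-q)s^qU^p=(p-q)s^pU^q ,
\ee
which implies the claim.

(3) By \eqref{slack}, the measures $(p-1)s^pU^1=(p-1)s^1U^p$, $p>1$, are dominated by
$s^1$. Their masses tend to that of $s^1$ as $p\to\infty$. So $s^1$ is a limit in total
variation of $1$-potentials, and hence it is $1$-excessive. Moreover,
$s^1\le\beta U^1$ for $\beta=\alpha+\eta$. Apply Theorem \ref{thmRost} to $Z$ killed at
an independent standard exponential time ${\bf e}$. This gives a stopping time $\tau$,
which can be taken independent of ${\bf e}$ because only its values before ${\bf e}$
matter. The kernels
$$
V(z,B)=\E_z\int_0^\tau e^{-t}1_B(Z_t)\,dt ,\qquad Q(z,B)=\E_z[e^{-\tau}1_B(Z_\tau)]
$$
satisfy $s^1=\beta QU^1$, $U^1=V+QU^1$ and $V1+Q1\le1$. It follows that
$\eta=(\alpha+\eta)V$.

Now start $Z$ from $\alpha$ and stop at $\tau$ if $\tau<{\bf e}$. Otherwise repeat the
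procedure from time ${\bf e}$ with fresh randomization, and so on. The kernel $V$
describes both the occupation during one round and the starting point of the next.
So the resulting stopping time has occupation measure $\eta'=\sum_{k\ge1}\alpha V^k$.
This is the smallest solution of $\eta'=(\alpha+\eta')V$. Hence $\pi=\eta-\eta'$ is
non-negative and $\pi=\pi V$. Since $\pi$ is finite and $V1+Q1\le1$, we get $\pi Q=0$.
Therefore $\pi U^1=\pi$, and the resolvent equation shows that $\pi$ is invariant.
\end{proof}

\begin{lemma} \label{lemmaeff}
Let $\eta$ and $\eta'$ be finite occupation measures of two embeddings of $\mu$.
\begin{itemize}
\item[{\rm (1)}] The measure $(\eta-\eta')^+$ is invariant.
\item[{\rm (2)}] If the first embedding is efficient, $\eta$ dominates no non-zero
invariant measure.
\end{itemize}
In particular, all efficient embeddings of $\mu$ have the same occupation measure.
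Every stopping time with this occupation measure is an efficient embedding of $\mu$.
\end{lemma}

\begin{proof}
(1) By \eqref{balance}, $\delta=\eta-\eta'$ satisfies $\delta=q\delta U^q$. So
$\delta^+\le q\delta^+U^q$, and comparing masses gives equality.

(2) If $\pi\le\eta$ is invariant, then $\eta-\pi$ also satisfies \eqref{balance} with
$\nu=\mu$. Lemma \ref{lemmaocc}(3) gives a stopping time whose occupation measure is
at most $\eta-\pi$ and differs from it by an invariant measure. By \eqref{balance} it
embeds $\mu$. Efficiency forces $\pi=0$.

The remaining assertions follow from (1), (2) and Lemma \ref{lemmaocc}(1).
\end{proof}

\section{Extremal embeddings}
\label{secExt}

\subsection{Existence}

For a finite measure $\xi$ on $E\times J$ let $\xi^\circ$ be its marginal on $E$, and
put $\xi^{[r]}(B)=\xi(B\times\{y\le r\})$. We write
$$
\xi\preceq\xi' \quad\mbox{if}\quad \xi^\circ=\xi'^\circ \mbox{ and }
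\xi^{[r]}\ge\xi'^{[r]} \mbox{ for all } r\in J .
$$
The symbols $\le$ and $\wedge$ refer to the usual order of measures. Let ${\cal C}$ be
the set of bounded Borel functions on $E\times J$ that are continuous in $y$. We say
that $\xi_k\to\xi$ if $\xi_k(g)\to\xi(g)$ for all $g\in{\cal C}$. Finally, put
$$
K_q\xi=(\hat\alpha+q\xi)\hat U^q .
$$

\begin{lemma} \label{lemmaorder}
The following hold for finite measures on $E\times J$.
\begin{itemize}
\item[{\rm (1)}] If $\xi\preceq\xi'$, then $\xi(g)\le\xi'(g)$ for every bounded or
non-negative Borel function $g$ that is increasing in $y$. Conversely, these
inequalities for $g\in{\cal C}$ imply $\xi\preceq\xi'$.
\item[{\rm (2)}] Every $\preceq$-increasing sequence converges. Both $\le$ and
$\preceq$ are preserved under convergence.
\item[{\rm (3)}] $K_q$ preserves $\le$, $\preceq$ and convergence.
\item[{\rm (4)}] If $\gamma\le\xi^\circ$, there is a measure ${\rm low}_\gamma(\xi)\le\xi$
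with marginal $\gamma$ such that ${\rm low}_\gamma(\xi)^{[r]}=\xi^{[r]}\wedge\gamma$
for all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Disintegrate $\xi$ over $\xi^\circ$. Let $F_\xi(z,\cdot)$ be the conditional
distribution function and $\chi_\xi(z,\cdot)$ the conditional quantile function. Then
$$
\xi(g)=\int_E\int_0^1 g(z,\chi_\xi(z,u))\,du\,\xi^\circ(dz).
$$
For measures with the same marginal, $\xi\preceq\xi'$ means $\chi_\xi\le\chi_{\xi'}$
almost everywhere. This gives the first assertions of (1) and (2). The other two
follow by testing with $1_B(z)h(y)$, where $h$ is continuous and increasing for
$\preceq$, and continuous and non-negative for $\le$. By Definition \ref{defstat}(2),
$\hat U^q$ maps ${\cal C}$ into itself and preserves monotonicity in $y$, which gives
(3). For (4), replace $F_\xi(z,r)$ by $F_\xi(z,r)\wedge\frac{d\gamma}{d\xi^\circ}(z)$.
\end{proof}

\begin{theorem} \label{thmmain}
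Let $Y$ be a monotone statistic of a Borel right process $Z$, and assume
${\cal T}\ne\emptyset$. Then there exist $(R_j),(S_j)\in{\cal T}$ such that
\eqref{main} holds for all $(T_j)\in{\cal T}$, all $j$ and all Borel functions
$g:E\times J\to[0,\infty]$ that are increasing in $y$. This property determines the
laws of $(Z_{R_j},Y_{R_j})$ and $(Z_{S_j},Y_{S_j})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemmaeff}, the occupation measure $H_j$ of $Z$ up to $T_j$ is the same
for all elements of ${\cal T}$. Put $H_0=0$ and $\eta_j=H_j-H_{j-1}\ge0$. Call a tuple
$(\xi_1,\dots,\xi_j)$ of measures on $E\times J$ {\em $q$-admissible} if, with $\xi_0=0$,
$$
\xi_i^\circ=H_i \quad\mbox{and}\quad \xi_{i-1}\le\xi_i\le K_q\xi_i
\quad\mbox{for } i\le j .
$$
Call it {\em admissible} if this holds for all $q>0$. For each element of ${\cal T}$,
the occupation measures of $\hat Z$ form an admissible tuple by \eqref{balance}.

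\medskip\noindent
{\em Step 1: a least $q$-admissible tuple.} Fix $q$. We construct a $q$-admissible
tuple $(\rho^q_1,\dots,\rho^q_n)$ such that $\rho^q_j\preceq\xi_j$ for each $j$ and
each $q$-admissible $(\xi_1,\dots,\xi_j)$. Put $\rho^q_0=0$ and suppose that
$\rho=\rho^q_{j-1}$ has been constructed. If $\xi\ge\rho$ and $\xi^\circ=H_j$, then
$$
K_q\xi\ge K_q\rho\ge\rho \quad\mbox{and}\quad
(K_q\xi)^\circ=(\alpha+qH_j)U^q\ge H_j .
$$
So we can define $\Psi(\xi)=\rho+{\rm low}_{\eta_j}(K_q\xi-\rho)$. This measure has
marginal $H_j$, and
\be \label{Psi}
\rho\le\Psi(\xi)\le K_q\xi,\qquad
\Psi(\xi)^{[r]}=(K_q\xi)^{[r]}\wedge(\rho^{[r]}+\eta_j).
\ee
In particular, $\Psi$ preserves $\preceq$. Let
$\psi_0=\rho+\eta_j\otimes\delta_{\min J}$ and $\psi_{k+1}=\Psi(\psi_k)$. Since
$\psi_0^{[r]}=\rho^{[r]}+\eta_j$, we have $\psi_0\preceq\psi_1$. So $(\psi_k)$ is
$\preceq$-increasing. Let $\rho^q_j$ be its limit. From
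$\rho\le\psi_{k+1}\le K_q\psi_k$ we obtain $\rho\le\rho^q_j\le K_q\rho^q_j$.

Now let $(\xi_1,\dots,\xi_j)$ be $q$-admissible. The measure $\xi_j-\xi_{j-1}\ge0$ has
marginal $\eta_j$, and $\rho\preceq\xi_{j-1}$. Hence
\be \label{firstbound}
\xi_j^{[r]}\le\xi_{j-1}^{[r]}+\eta_j\le\rho^{[r]}+\eta_j ,
\ee
that is, $\psi_0\preceq\xi_j$. If $\psi_k\preceq\xi_j$, then
$\xi_j^{[r]}\le(K_q\xi_j)^{[r]}\le(K_q\psi_k)^{[r]}$. Together with \eqref{Psi} and
\eqref{firstbound} this gives $\psi_{k+1}\preceq\xi_j$. In the limit,
$\rho^q_j\preceq\xi_j$.

\medskip\noindent
{\em Step 2: a least admissible tuple.} By Lemma \ref{lemmaocc}(2), a $p$-admissible
tuple is $q$-admissible for $q<p$. So $\rho^q_j\preceq\rho^p_j$, and $\rho^p_j$
converges to a measure $\rho_j$ as $p\to\infty$ through the integers. By Lemma
\ref{lemmaorder}, $(\rho_1,\dots,\rho_n)$ is admissible and
\be \label{least}
\rho_j\preceq\xi_j \quad\mbox{for every admissible } (\xi_1,\dots,\xi_j).
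\ee

\medskip\noindent
{\em Step 3: stopping times.} Since $\rho_j\le K_q\rho_j$, the measure $\rho_j$ is
carried by $\hat E$. Put $R_0=0$ and $\rho_0=0$. Suppose that for $\hat Z$ the stopping
time $R_{j-1}$ has occupation measure $\rho_{j-1}$ and terminal law $\hat\nu$. Then
$K_q\rho_{j-1}-\rho_{j-1}=\hat\nu\hat U^q$. So $\delta=\rho_j-\rho_{j-1}\ge0$ satisfies
$$
(\hat\nu+q\delta)\hat U^q-\delta=K_q\rho_j-\rho_j\ge0 \quad\mbox{for all } q>0.
$$
By Lemma \ref{lemmaocc}(3) we can continue from $R_{j-1}$ to a stopping time $R_j$ with
occupation measure $\rho_j-\pi$, where $\pi\le\delta$ is invariant for $\hat Z$. The
marginal $\pi^\circ\le H_j$ is invariant for $Z$, so it vanishes by Lemma
\ref{lemmaeff}. Thus $R_j$ has occupation measure $\rho_j$. By the same lemma it is an
efficient embedding of $\mu_j$.

The first inequality in \eqref{main} now follows from \eqref{least} and Lemma
\ref{lemmaorder}(1). The same construction for the monotone statistic $(-Y^{-y})$
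gives a $\preceq$-greatest admissible tuple, and hence $(S_j)$. Finally, \eqref{main}
determines the occupation measures of $\hat Z$ up to $R_j$ and $S_j$. These determine
the terminal laws.
\end{proof}

\subsection{Barriers}

We use the following consequence of Kellerer's duality theorem \cite{Kel}. Let $P$ and
$\lambda$ be finite measures on standard Borel spaces $\Omega$ and $E$, and let
$\Delta\subset\Omega\times E$ be analytic. Then either $\Delta$ carries a non-zero
measure with marginals dominated by $P$ and $\lambda$, or there are a $P$-null set $N$
and a $\lambda$-null set $N'$ with $\Delta\subset(N\times E)\cup(\Omega\times N')$.

\begin{theorem} \label{thmbarrier}
There are Borel functions $b_j:E\to J$ such that almost surely
$$
\inf\{t\ge R_{j-1}:Y_t\ge b_j(Z_t)\}\;\le\;R_j\;\le\;
\inf\{t\ge R_{j-1}:Y_t>b_j(Z_t)\}.
$$
Likewise, there are Borel functions $c_j:E\to J$ such that, with $S_0=0$, almost surely
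$$
\inf\{t\ge S_{j-1}:Y_t\le c_j(Z_t)\}\;\le\;S_j\;\le\;
\inf\{t\ge S_{j-1}:Y_t<c_j(Z_t)\}.
$$
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $R_j$. Let $\hat\nu$ be the law of $\hat Z_{R_j}$.
Fix $r\in J$ and consider the optional set
$$
O=\{(t,\omega):R_{j-1}\le t<R_j,\ Y_t>r\}.
$$

\noindent
{\em Step 1.} There is no stopping time $\sigma$ with graph in $O$ such that the law of
$Z_\sigma$ on $\{\sigma<\infty\}$ is non-zero and dominated by $\hat\nu^{[r]}$.

Suppose there is one, and let $\gamma$ be the law of $\hat Z_\sigma$ on
$\{\sigma<\infty\}$. Choose $\gamma'\le\hat\nu$, carried by $\{y\le r\}$, with
$\gamma'^\circ=\gamma^\circ$. At time $\sigma$ use independent randomization to draw
$y'$ from the conditional law of $y$ given $z=Z_\sigma$ under $\gamma'$. Put
$Y'_t=Y^{y'}_{t-\sigma}\circ\theta_\sigma$ for $t\ge\sigma$. From time $\sigma$ on,
$(Z,Y')$ is a copy of $\hat Z$ started from $\gamma'$. Let $\xi$ and $\xi'$ be the
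occupation measures of $(Z,Y)$ and $(Z,Y')$ during $[\sigma,R_j)$. Let $\lambda$ and
$\lambda'$ be their laws at time $R_j$ on $\{\sigma<\infty\}$. We have $Y'\le Y$, and by
right-continuity the inequality is strict just after $\sigma$. So $\xi'\preceq\xi$ and
$\xi'\ne\xi$.

The measure $\rho'=\rho_j+(\xi'-\xi)/2$ has marginal $H_j$ and dominates $\rho_{j-1}$.
Applying \eqref{balance} to $\rho_j$, $\xi$ and $\xi'$ gives
$$
K_q\rho'-\rho'=\Big(\hat\nu+\tfrac12(\gamma+\lambda'-\lambda-\gamma')\Big)\hat U^q\ge0,
$$
because $\lambda\le\hat\nu$ and $\gamma'\le\hat\nu$. So
$(\rho_1,\dots,\rho_{j-1},\rho')$ is admissible. But $\rho'\preceq\rho_j$ and
$\rho'\ne\rho_j$, which contradicts \eqref{least}.

\medskip\noindent
{\em Step 2.} There is a Borel set $B_r\subset E$ which carries $\hat\nu^{[r]}$ and
almost surely is not visited by $Z$ during $O$.

The times $R_i$ were built from the path and countably many auxiliary variables.
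After removing a null set, we may assume that the sample space is standard Borel and
the $R_i$ are Borel. Then
$$
\Delta=\{(\omega,z):Z_t(\omega)=z \mbox{ for some } t \mbox{ with } (t,\omega)\in O\}
$$
is analytic. If the claim fails, Kellerer's theorem gives a non-zero measure
$\p(d\omega)\Gamma(\omega,dz)$ on $\Delta$ whose second marginal is at most
$\hat\nu^{[r]}$. By the Jankov--von Neumann theorem we can select a time
$t(\omega,z)$ as in the definition of $\Delta$ in a universally measurable way. Let $W$
be the dual optional projection of the increasing process
$\int 1_{\{t(\omega,z)\le t\}}\Gamma(\omega,dz)$. Put $\sigma=\inf\{t:W_t\ge{\bf e}\}$
for an independent standard exponential variable ${\bf e}$. Then
$\p[\sigma<\infty]>0$, and for every optional process $G\ge0$,
$$
\E[G_\sigma1_{\{\sigma<\infty\}}]\le\E\int_{[0,\infty)} G_t\,dW_t
=\int G_{t(\omega,z)}(\omega)\,\p(d\omega)\Gamma(\omega,dz).
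$$
Taking $G=1_{O^c}$ and $G=1_B(Z)$ shows that $\sigma$ is of the kind excluded in Step 1.

\medskip\noindent
{\em Step 3.} Let $r$ run through a countable dense subset of $J$, and put
$b_j(z)=\inf\{r:z\in B_r\}$ with $\inf\emptyset=\max J$. By Step 2, almost surely
$Y_t\le b_j(Z_t)$ for all $t\in[R_{j-1},R_j)$. Also, almost surely $Z_{R_j}\in B_r$ for
all these $r\ge Y_{R_j}$, so $Y_{R_j}\ge b_j(Z_{R_j})$. The two inequalities follow.
\end{proof}

\subsection{Bounds for terminal laws}

The condition in the next result is a version of the stop-go condition of \cite{BCH}.

\begin{proposition} \label{propterm}
Let $h:E\times J\to\R$ be bounded and continuous. Assume that for $y\le y'$ the process
$h(Z_t,Y^{y'}_t)-h(Z_t,Y^y_t)$, set to $0$ from time $\zeta$ on, is a non-negative
supermartingale under every $\p_z$. Then for all $(T_j)\in{\cal T}$ and all $j$,
$$
\E[h(\hat Z_{S_j})]\le\E[h(\hat Z_{T_j})]\le\E[h(\hat Z_{R_j})].
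$$
\end{proposition}

\begin{proof}
By optional stopping, the assumption survives the reduction to $w=1$. Put
$h_0(z,y)=h(z,\iota(z,y))$ and $h_q=q\hat U^qh$. The assumption implies that the
bounded function $h_0-h_q$ is increasing in $y$. Let $\xi$ be the occupation measure of
$\hat Z$ up to $T_j$. Since $h=h_0$ on $\hat E$, \eqref{balance} gives
$$
\E[h_q(\hat Z_{T_j})]=\hat\alpha(h_q)-q\,\xi(h_0-h_q).
$$
By Theorem \ref{thmmain}, this is largest for $R_j$ and smallest for $S_j$. As
$q\to\infty$, $h_q$ tends to $h$ boundedly on $\hat E$.
\end{proof}

\begin{corollary} \label{corterm}
Assume ${\cal T}\ne\emptyset$. In each of the following cases there are
$(R_j),(S_j)\in{\cal T}$, not depending on $\varphi$, such that
$$
\E[\varphi(Y_{S_j})]\le\E[\varphi(Y_{T_j})]\le\E[\varphi(Y_{R_j})]
\quad\mbox{for all } (T_j)\in{\cal T} \mbox{ and all } j.
$$
\begin{itemize}
\item[{\rm (1)}] $Y_t=\sup_{s\le t}f(Z_s)$ for a continuous function $f$, and
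$\varphi\ge0$ is increasing.
\item[{\rm (2)}] $Y_t=\int_0^tf(Z_s)\,ds$ for a bounded Borel function $f\ge0$, and
$\varphi\ge0$ is continuous, increasing and concave.
\item[{\rm (3)}] $Z$ is continuous, $Y_t=t-L_t$ where $L_t=\sup\{s\le t:Z_s\in F\}$ for
a closed set $F$ and $\sup\emptyset=0$, and $\varphi$ is as in {\rm (2)}.
\end{itemize}
\end{corollary}

\begin{proof}
In case (1) take $J=[-\infty,\infty]$ and $Y^y_t=y\vee Y_t$. In case (2) take
$J=[0,\infty]$ and $Y^y_t=y+Y_t$. In case (3) take $J=[0,\infty]$, and let $Y^y_t=y+t$
before the first visit to $F$ and $Y^y_t=t-L_t$ from then on. These are monotone
statistics. If $\varphi$ is also bounded and continuous, then in all three cases
$\varphi(Y^{y'}_t)-\varphi(Y^y_t)$ is non-negative and decreasing in $t$ for $y\le y'$.
So Proposition \ref{propterm} applies. In case (1) this proves stochastic domination,
and hence the claim. In the other cases apply it to $\varphi\wedge k$ and let
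$k\to\infty$.
\end{proof}

For linear Brownian motion, case (1) with $f(x)=x$ is the optimality property of the
embeddings of Az\'ema--Yor and Perkins, and $f(x)=|x|$ gives that of Jacka's embedding.
Case (2) with $f=1$ is the optimality property of the embeddings of Root and Rost.
If $w=1$ in case (3), then $\E[T_j]$ is fixed. So $R_j$ minimizes and $S_j$ maximizes
the expected last passage time $\E[L_{T_j}]$.

\section{Maximum drawdown and maximum relative drawdown}
\label{secDD}

\subsection{Extremal local martingales}

Let $(M_t)$ be a continuous local martingale with $M_0=m$. Its drawdown
$DD_t=\overline{M}_t-M_t$ is of class $\cs$ with increasing part
$A_t=\overline{M}_t-m$. By Lemma 2.1 of \cite{CNP}, all non-negative continuous
processes of class $\cs$ that start at $0$ arise in this way. Fix maturities
$0=t_0<t_1<\dots<t_n$ and laws $\pi_1,\dots,\pi_n$ on $\R_+^2$. Let ${\cal M}$ be the
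class of continuous local martingales on $[0,t_n]$, on any filtered space, such that
$M_0=m$ and $(A_{t_j},DD_{t_j})$ has law $\pi_j$ for all $j$.

\begin{theorem} \label{thmDD}
Assume ${\cal M}\ne\emptyset$. Then one element of ${\cal M}$ makes
$\overline{DD}_{t_j}$ stochastically largest for all $j$, and one makes it
stochastically smallest for all $j$. If $m>0$, the same is true for the maximum of the
relative drawdown $rDD_t=DD_t/\overline{M}_t$.
\end{theorem}

\begin{proof}
Let $B$ be a Brownian motion and $Z=(\overline{B},\overline{B}-B)$. The second
coordinate is a reflected Brownian motion and the first is its regulator. Brownian
motion killed at $0$ has Green function $2(x\wedge y)$, and excursions reach height $y$
at rate $1/y$ per unit of the regulator. So the potential kernel of $Z$ is
\be \label{Uker}
U((a_0,x);da\,dy)=2(x\wedge y)\,\delta_{a_0}(da)\,dy+2\cdot1_{\{a>a_0\}}\,da\,dy .
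\ee
It is $\sigma$-finite, so Remark \ref{remeff}(a) applies. By the
Dambis--Dubins--Schwarz theorem, every $M\in{\cal M}$ can be written as
$m+B_{\langle M\rangle}$, and the times $T_j=\langle M\rangle_{t_j}$ form an element of
${\cal T}$. Conversely, let $(T_j)\in{\cal T}$ and $T_0=0$. Evaluating $m+B$ at
$T_j\wedge\big(T_{j-1}+\frac{t-t_{j-1}}{t_j-t}\big)$ for $t\in[t_{j-1},t_j]$ gives an
element of ${\cal M}$. Both time changes are continuous, so they preserve running
suprema. Now apply Corollary \ref{corterm}(1) with $f(a,x)=x$ or $f(a,x)=x/(m+a)$.
\end{proof}

All elements of ${\cal M}$ lead to the same occupation measure of $Z$. So if one of them
is non-negative, then all are. In that case they are true martingales exactly if
$\E[M_{t_n}]=m$, which is a property of $\pi_n$.

\subsection{The extremal laws}

Now let $n=1$ and $\pi=\pi_1$. For a probability measure $\nu$ on $\R_+^2$,
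\eqref{Uker} gives
\be \label{occDD}
(\delta_0U-\nu U)(da\,dy)
=2\Big(\nu\big((a,\infty)\times\R_+\big)\,da-\int_x(x\wedge y)\,\nu(da,dx)\Big)dy .
\ee
By Theorem \ref{thmRost}, $\nu$ has an embedding exactly if this measure is
non-negative, and then it is the occupation measure. This is the criterion of Rogers
\cite{Rog}.

Assume that ${\cal M}\ne\emptyset$ and that $\pi$ does not charge $\{x=0\}$. Then
\eqref{occDD} shows that $\pi(da,dx)=\pi_a(dx)\,da$ for measures $\pi_a$ on
$(0,\infty)$ with finite mass $|\pi_a|$. Put
$$
\Phi(a)=\int_a^\infty|\pi_b|\,db ,\qquad
\ell(a,y)=\Phi(a)-\int(x\wedge y)\,\pi_a(dx).
$$
We choose the $\pi_a$ so that $\ell\ge0$ everywhere. For a fixed $d>0$ define
\begin{align*}
\overline{F}(a,u)&=\max\Big\{\frac ud,\ \sup_{0<y<d}\frac{u-\ell(a,y)}{y}\Big\},
&&0\le u\le\Phi(a),\\
\underline{F}(a,u)&=\inf_{0<y\le d}\frac1y\Big(u+\int(y-x)^+\pi_a(dx)\Big),
&&0\le u\le\Phi(a).
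\end{align*}
For other values of $u$, replace $u$ by the nearest point of $[0,\Phi(a)]$. Both
functions are continuous and increasing in $u$, vanish at $u=0$ and are bounded by
$1/d+|\pi_a|$. By Carath\'eodory's theorem, the equations
\be \label{ODE}
\overline\phi\,'=-\overline{F}(a,\overline\phi),\qquad
\underline\phi\,'=-\underline{F}(a,\underline\phi),\qquad
\overline\phi(0)=\underline\phi(0)=1
\ee
have absolutely continuous solutions. Monotonicity in $u$ gives uniqueness and the
comparison principle. Both functions are at least $|\pi_a|=-\Phi'(a)$ at $u=\Phi(a)$.
So the two solutions lie between $0$ and $\Phi$, and in particular they tend to $0$.

\begin{theorem} \label{thmlaws}
For every $M\in{\cal M}$ and $d>0$,
$$
\int_0^\infty\underline\kappa(a)\,da\;\le\;\p[\overline{DD}_{t_1}\ge d]\;\le\;
\int_0^\infty\overline\kappa(a)\,da ,
$$
where
$$
\underline\kappa(a)=\frac1d\Big(\underline\phi(a)-\int_{(0,d)}x\,\pi_a(dx)\Big)^+,
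\qquad
\overline\kappa(a)=\min\Big\{\frac{\overline\phi(a)}{d},\
\inf_{0<y<d}\frac{\ell(a,y)}{d-y}\Big\}.
$$
Each of the two bounds is attained, for all $d$ at once, by an element of ${\cal M}$.
\end{theorem}

\begin{proof}
Let $T$ be an embedding of $\pi$, let $D$ be the first time the second coordinate of $Z$
equals $d$, and let $\nu$ be the law of $Z_{T\wedge D}$. It does not charge $\{x=0\}$.
So $\nu=\nu_a(dx)\,da$, where $\nu_a$ is carried by $(0,d]$ and $\nu_a\le\pi_a$ on
$(0,d)$. The probability to be estimated is $\int\kappa(a)\,da$ with
$\kappa(a)=\nu_a(\{d\})$. Put
\be \label{defk}
\phi(a)=\int_a^\infty|\nu_b|\,db ,\qquad
k(a,y)=\phi(a)-\int(x\wedge y)\,\nu_a(dx).
\ee
By \eqref{occDD}, $2k$ and $2\ell$ are the occupation densities of $T\wedge D$ and $T$.
Hence for almost all $a$ we have $0\le k(a,\cdot)\le\ell(a,\cdot)$ and $k(a,d)=0$.

The function $k(a,\cdot)$ is convex. It has value $\phi(a)$ and slope $\phi'(a)$ at $0$,
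and left slope $-\kappa(a)$ at $d$. Comparing these slopes with chords gives
\be \label{chords}
\phi'(a)\le-\overline{F}(a,\phi(a)),\qquad
\kappa(a)\le\min\Big\{\frac{\phi(a)}{d},\ \inf_{0<y<d}\frac{\ell(a,y)}{d-y}\Big\}.
\ee
So $\phi\le\overline\phi$ and $\kappa\le\overline\kappa$. On the other hand, for
$0<y\le d$,
\be \label{massbound}
y|\nu_a|=\int(x\wedge y)\,\nu_a(dx)+\int(y-x)^+\nu_a(dx)
\le\phi(a)+\int(y-x)^+\pi_a(dx).
\ee
So $\phi'\ge-\underline{F}(a,\phi)$, and therefore $\phi\ge\underline\phi$. The equation
$k(a,d)=0$ reads $\kappa(a)\,d=\phi(a)-\int_{(0,d)}x\,\nu_a(dx)$. It follows that
$\kappa\ge\underline\kappa$. This proves both bounds. By Theorem \ref{thmDD}, it remains
to show that each of them is attained for a fixed $d$.

For the upper bound, let $k(a,\cdot)$ be the largest convex function on $[0,d]$ that
lies below $\ell(a,\cdot)$ and satisfies $k(a,0)\le\overline\phi(a)$ and $k(a,d)\le0$.
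It dominates the affine functions
$$
\overline\phi(a)-\overline{F}(a,\overline\phi(a))\,y
\quad\mbox{and}\quad \overline\kappa(a)(d-y).
$$
Together with the chord comparison used for \eqref{chords}, this shows that it has value
$\overline\phi(a)$ and slope $\overline\phi\,'(a)$ at $0$, and value $0$ and slope
$-\overline\kappa(a)$ at $d$. Extend it by zero to $\R_+$ and let $\nu_a$ be its second
derivative on $(0,\infty)$. Then $|\nu_a|=-\overline\phi\,'(a)$. So $\nu=\nu_a(dx)\,da$
is a probability measure, and \eqref{defk} holds with $\phi=\overline\phi$. Since
$0\le k\le\ell$, we have $\pi U\le\nu U\le\delta_0U$. By Theorem \ref{thmRost} we can
first embed $\nu$ and then continue to $\pi$. The drawdown reaches $d$ with probability
at least $\nu(x=d)=\int\overline\kappa(a)\,da$.

For the lower bound, let $\sigma_a$ be the lowest part of the restriction of $\pi_a$ to
$(0,d)$ that has first moment $\underline\phi(a)\wedge\int_{(0,d)}x\,\pi_a(dx)$. Put
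$\nu_a=\sigma_a+\underline\kappa(a)\delta_d$, which has first moment
$\underline\phi(a)$. There is a point $x_a\in[0,d]$ such that $\nu_a$ is carried by
$(0,x_a]$ and equals $\pi_a$ on $(0,x_a)$. So \eqref{massbound} holds with
$\underline\phi$ in place of $\phi$, and it is an equality for $y=x_a$. Hence
$|\nu_a|=\underline{F}(a,\underline\phi(a))$; if $\underline\phi(a)=0$, both sides
vanish. Again $\nu$ is a probability measure, and $\phi=\underline\phi$ in \eqref{defk}.
The corresponding function $k(a,\cdot)$ is non-negative and vanishes on $[x_a,\infty)$.
On $[0,x_a]$ the difference $\ell-k$ is affine in $y$ and non-negative at both ends.
Therefore $\pi U\le\nu U\le\delta_0U$.

An embedding of $\nu$ spends no time in $\{x>d\}$. Since the drawdown exceeds $d$
immediately after $D$, the embedding stops no later than $D$. With
$\sigma=\sigma_a(dx)\,da\le\pi$ we have $(\pi-\sigma)U\le(\nu-\sigma)U$. So we can
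complete it to an embedding of $\pi$ by continuing only the paths that were stopped at
height $d$. The drawdown then reaches $d$ with probability
$\int\underline\kappa(a)\,da$.
\end{proof}

\begin{Example}
Let $A_{t_1}$ and $DD_{t_1}$ be independent standard exponential variables. This is the
case for Brownian motion run up to an independent exponential time with mean $2$, and
there $\p[\overline{DD}_{t_1}\ge d]=1/\cosh d$. We have $\ell(a,y)=e^{-a-y}$. For
$d\ge1$ this gives $\overline\phi=\Phi$ and $\overline\kappa(a)=e^{1-d-a}$. For the
lower bound put $v=e^d(1-e^a\underline\phi)$. Then
$\underline\kappa(a)=e^{-a-d}(1+d-v)^+/d$. As long as $v\le1+d$, \eqref{ODE} becomes
$v'=(1-1/d)v+1/d$ with $v(0)=0$. The level $1+d$ is reached at $a=2d\log d/(d-1)$, and
$v$ stays above it afterwards. Integration yields the sharp bounds
$$
e^{-d}\Big(1+d^{-\frac{d+1}{d-1}}\Big)\;\le\;\p[\overline{DD}_{t_1}\ge d]\;\le\;
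1\wedge e^{1-d},
$$
where the left side is read as $e^{-1}(1+e^{-2})$ for $d=1$.
\end{Example}

\section{Applications}
\label{secAppl}

\subsection{Model-free price bounds}

Let $(M_t)$ be the discounted price of an asset. The prices of up-and-in calls with
maturity $t_j$, for all strikes and barriers, determine the joint law of $M_{t_j}$ and
$\overline{M}_{t_j}$. Theorem \ref{thmDD} therefore provides two continuous models that
are calibrated to these prices and give the highest and the lowest price to every claim
$\sum_j\varphi_j(\overline{DD}_{t_j})$ with increasing $\varphi_j\ge0$. For one maturity,
the two prices are obtained by integrating the bounds of Theorem \ref{thmlaws}.

If only call prices are known, one knows the laws of the $M_{t_j}$. By Remark
\ref{remeff}(c) and the time changes in the proof of Theorem \ref{thmDD}, the continuous
martingales with these marginals correspond to the set ${\cal T}$ for Brownian motion.
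Let $g_{K,j}$ be the last time before $t_j$ at which the price equals $K$. Corollary
\ref{corterm}(3) gives two models that are extremal for all increasing concave functions
of the variance $\langle M\rangle_{t_j}-\langle M\rangle_{g_{K,j}}$ realized after this
time. Theorem \ref{thmmain} gives two models that are extremal for the variance
$\int_0^{t_j}1_{\{DD_t>d\}}\,d\langle M\rangle_t$ realized during drawdowns, for all $d$
and $j$ at once.

\subsection{The joint law of the extrema and the final value}

Duembgen and Rogers \cite{DR} asked for an analogue of Rogers' criterion that includes
the minimum. They found one for simple random walk, with an additional variable that
records which extremum was attained last. The potential computation behind
\eqref{occDD} settles the continuous case directly, and the additional variable is not
needed. Let $\rho$ be a probability measure on
$\{(x,i,s):i\le x\le s,\ i\le0\le s\}$. For $a<0<b$ put
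$$
G_{ab}(x,y)=\frac{2(x\wedge y-a)^+(b-x\vee y)^+}{b-a},\qquad
\Lambda_y(a,b)=G_{ab}(0,y)-\int_{\{i>a,\,s<b\}}G_{ab}(x,y)\,d\rho ,
$$
and let $\Lambda_y(a,b)=0$ if $ab=0$.

\begin{proposition}
The measure $\rho$ is the law of $(M_\infty,\underline{M}_\infty,\overline{M}_\infty)$
for a convergent continuous local martingale with $M_0=0$ if and only if
$$
\Lambda_y(a',b')-\Lambda_y(a,b')-\Lambda_y(a',b)+\Lambda_y(a,b)\ge0
$$
for all $y\in\R$ and $a'\le a\le0\le b\le b'$.
\end{proposition}

\begin{proof}
By time change, the question is whether $\rho$ has an embedding in
$Z=(B,\underline{B},\overline{B})$. This process stays in $\{i>a,\,s<b\}$ until $B$
leaves $(a,b)$, and $G_{ab}$ is the Green function of that interval. So $\delta_0U$ and
$\rho U$ are finite on these sets. The displayed expression is continuous in $y$, and it
is the density of $\delta_0U-\rho U$ on $dy\times(a',a]\times[b,b')$. Hence the condition
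means $\rho U\le\delta_0U$. This is necessary by the strong Markov property and
sufficient by Theorem \ref{thmRost}.
\end{proof}

\end{document}
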